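\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\CAT}{CAT}

\begin{document}

\title[Rips relations and Dehn functions inside $\CAT(0)$ groups]{Rips relations and iterated exponential Dehn functions inside $\CAT(0)$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brady and Tran on finitely presented subgroups of $\CAT(0)$ groups with iterated exponential Dehn functions. A single construction realizes $\exp^{(n)}(x^\alpha)$, for every integer $n\geq 1$ and every rational $\alpha\geq 1$, inside a 4--dimensional $\CAT(0)$ group with no $\Z^3$ subgroup.
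\end{abstract}

\maketitle

\section{Introduction}

A $\CAT(0)$ group satisfies a quadratic isoperimetric inequality, but its finitely presented subgroups need not. Exponential Dehn functions, and polynomial ones of arbitrarily high degree, occur among the subgroups constructed in \cite{BBMS}. Brady and Forester \cite{BF} realized a dense set of power functions inside 6--dimensional $\CAT(0)$ groups.

Brady and Tran \cite{BT} went beyond the exponential. Let $\exp^{(n)}$ be the $n$--fold iterate of $\exp$. They obtained the Dehn functions $\exp^{(n)}(x^m)$, for integers $n,m\geq 1$, in dimension 4, and $\exp^{(n)}(x^\alpha)$, for a dense set of $\alpha\in[1,\infty)$, in dimension 6. Their proof has two substantial inputs. One is a family of hyperbolic $\CAT(0)$ free-by-free groups, which they build with branched covers and Morse theory. The other is the snowflake groups of \cite{BF}, together with the distortion estimates of that paper. We use neither input, and we prove somewhat more.

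\begin{main}
Let $n\geq 1$ be an integer and let $\alpha\geq 1$ be rational. There is a $\CAT(0)$ group of geometric dimension $4$ which contains a finitely presented subgroup with Dehn function equivalent to $\exp^{(n)}(x^\alpha)$, and which contains $\Z^2$ but not $\Z^3$.
\end{main}

All the assertions of the main theorem of \cite{BT} follow, including those on dimensions and on free abelian subgroups (Theorem~\ref{thm:main}). The dense set of exponents is now the set of rationals.

As in \cite{BT}, we start with a subgroup of distortion $x^\alpha$, exponentiate the distortion $n$ times, and convert distortion into area. We keep the \emph{factor-diagonal chaining} of that paper, which places such a tower in a graph of direct products. There are two changes.

The first is that the subgroups in the tower are no longer free. The chaining needs each one to be normalized by its predecessor, and this can simply be imposed by relations of the kind introduced by Rips \cite{Rips}. Wise's pentagons \cite{Wise} make the resulting complexes negatively curved. Barnard, Brady and Dani \cite{BBD} chained such complexes using conjugation in one direction only, which gives free subgroups without the required normality. We conjugate in both directions, and we compute the distortion by running Dehn's algorithm with weighted letters.

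The second change is a new snowflake group, whose distortion is found by one induction on word length. The snowflake recursion is due to Brady and Bridson \cite{BB}. Building it from products of free groups, with a twist that becomes inner in the ambient group, is an idea of \cite{BF}. In our version the twist is an endomorphism that multiplies all lengths by the same integer, and it sits in a vertex group through which length can pass in one direction only. Products of two factors then suffice, and integer exponents need no separate treatment.

There is related work on distortion alone. Dani and Riley \cite{DR1} realize $\exp^{(n)}(x^{p/q})$ in hyperbolic groups, using the free-by-free groups of \cite{BT}, and Goswami and Verma \cite{GV} realize iterated exponentials in virtually special groups. The closest relative of our Proposition~\ref{prop:exp} is the estimate for kernels of the Rips construction in \cite{DR2}, which is proved with corridors. None of these results is used below.

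Section~2 lists the standard facts that we quote. Section~3 defines the groups and proves the embedding. Section~4 computes the Dehn function, and Section~5 builds the non-positively curved spaces. Section~6 completes the proof and ends with two questions.

\section{Background}

\subsection{Dehn functions and subgroup distortion}
The \emph{Dehn function} $\delta(x)$ of a finite presentation is the largest number of relators needed to reduce a trivial word of length at most $x$ to the empty word. If $M$ is finitely generated and $A\leq M$ is generated by a finite set $S$, the \emph{distortion} of $A$ in $M$ is
\[
\Delta(x)=\max\{\,|g|_S : g\in A,\ |g|_M\leq x\,\},
\]
where $|\cdot|_S$ and $|\cdot|_M$ are the word lengths. Functions $f$ and $g$ are \emph{equivalent} if, for some $C$, we have $f(x)\leq Cg(Cx)+Cx$ and $g(x)\leq Cf(Cx)+Cx$ for all $x\geq1$. We write $f\asymp g$ if, for some $C$, we have $g(x/C)\leq f(x)\leq g(Cx)$ for all large $x$. For non-decreasing functions this implies equivalence.

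Given $\alpha\geq 1$, put $f_0(x)=x^\alpha$ and $f_{i+1}=\exp\circ f_i$. For $C,x\geq 1$ we have $x\leq f_i(x)$ and
\begin{equation}\label{eq:absorb}
Cf_i(x)\leq f_i(Cx),\qquad f_{i+1}(x)^C\leq f_{i+1}(Cx).
\end{equation}
Indeed, the first inequality holds for $i=0$ and exponentiates to the second. The second gives the first for $i+1$, since $y^C\geq Cy$ when $y\geq e$.

\subsection{Combinatorial group theory}
We use three classical facts.

\smallskip\noindent\emph{Britton's Lemma} \cite[IV.2]{LS}. Consider a multiple HNN extension of a group $B$. An \emph{arch} is a word $\tau^{\epsilon}v\tau^{-\epsilon}$, where $\tau$ is a stable letter, $\epsilon=\pm1$, and $v$ represents an element of the associated subgroup that $\tau^\epsilon$ conjugates into $B$. Every word representing an element of $B$ is a concatenation of arches and letters of $B$. (Cut the word whenever its path in the Bass--Serre tree is at the base vertex.)

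\smallskip\noindent\emph{Greendlinger's Lemma} \cite[V.4]{LS}. Let $\mathcal R$ be a set of cyclically reduced relators over a possibly infinite alphabet, closed under inverses and cyclic permutations. Suppose that $\mathcal R$ is $C'(1/6)$: a common prefix of two distinct relators is less than a sixth of each. Then every nonempty reduced word representing $1$ contains more than half of a relator.

\smallskip\noindent\emph{Subgraphs of groups} \cite{Bass}. In a graph of groups, choose subgroups $D_v\leq G_v$ and $D_e\leq G_e$ of all vertex and edge groups, so that the preimage of $D_v$ under each edge map $G_e\to G_v$ is exactly $D_e$. Then the fundamental group of the smaller graph of groups embeds in that of the larger. This holds because reduced words stay reduced \cite[I.5.2]{Serre}.

\subsection{$\CAT(0)$ geometry}
\emph{Non-positively curved} means locally $\CAT(0)$. A compact, connected, non-positively curved space is aspherical, and its fundamental group is a $\CAT(0)$ group, with at most quadratic Dehn function \cite[II.4, III.$\Gamma$.1]{BH}. If the space is locally $\CAT(-1)$, the group is torsion-free and hyperbolic, so its abelian subgroups are cyclic.

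\smallskip\noindent\emph{The link condition} \cite[II.5]{BH}. A finite piecewise hyperbolic 2--complex is locally $\CAT(-1)$ if and only if every embedded loop in every vertex link has length at least $2\pi$.

\smallskip\noindent\emph{Gluing with tubes} \cite[II.11.13]{BH}. Take a finite graph of compact non-positively curved spaces whose edge maps are locally isometric embeddings. The total space, with a metric product $X_e\times[0,1]$ for each edge $e$, is non-positively curved.

\smallskip
We write $cK$ for the space $K$ with its metric multiplied by $c$. If $K$ is non-positively curved then so is $cK\times c'K$. Its two factors and its diagonal are locally isometrically embedded copies of $cK$, $c'K$ and $\sqrt{c^2+c'^2}\,K$.

\section{The groups and the embedding result}

In this section we define a finitely presented group $D$ and embed it in a group $G$ assembled from direct products. Fix $n$ and $\alpha$ as in the Main Theorem. Write
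\[
\alpha=a/b\quad\text{with $a\geq 6$ even and $b\geq 2$,}\qquad\text{and put}\quad \lambda=2^{a-1}.
\]
Then $\lambda\geq 32$ and $\lambda\equiv 2\pmod 3$.

\subsection{Rips extensions}
Given a finite list $S=(s_0,\dots,s_{d-1})$, take a new alphabet $Y=\{y_i : i\in\Z/N\}$ with $N=2(\lambda d)^2+1$. For $s=s_p$ and $y=y_i$, define a positive word of length $\lambda$ by
\[
W_{s,y}=\prod_{k=1}^{\lambda}y_{\,i+(\lambda p+k)^2}.
\]
These words have three properties.
\begin{enumerate}
\item[(W1)] No two-letter word occurs twice among the $W_{s,y}$.
\item[(W2)] For fixed $s$, the words $W_{s,y}$ have distinct first letters and distinct last letters.
\item[(W3)] If some $W_{s,y}$ begins with $y'$, then no $W_{s',y'}$ begins with $y$. The same holds for last letters.
\end{enumerate}
For (W1), the indices of the $k$th and $(k+1)$st letters differ by $2(\lambda p+k)+1<N$. This difference determines $p$ and $k$, and then either letter determines $i$. Property (W2) is clear. Property (W3) holds because a sum of two of the squares lies strictly between $0$ and $N$.

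\begin{defn}[Rips extension]
For a finite list $S$ of elements of a group $M$, let
\[
M[S]=\langle\, M,\,Y \mid sys^{-1}=W_{s,y}\ \ (s\in S,\ y\in Y)\,\rangle .
\]
Killing $Y$ defines a retraction $\rho\colon M[S]\to M$.
\end{defn}

Suppose that $S$ is closed under inversion, and let $A=\langle S\rangle$. Then $A$ normalizes $A'=\langle Y\rangle$. The retraction and the presentations show that
\[
A[S]=A'\rtimes A\qquad\text{and}\qquad M[S]=M*_A A[S].
\]

Our first Rips extension is one-sided. Let $H_0=\langle t\rangle[S]$, where $t$ has infinite order and $S=(t)$, and call the new alphabet $Y_0$. Let $F$ be the free group on $Y_0$, with word length $|\cdot|$. By (W2), the endomorphism $j\colon y\mapsto W_{t,y}$ of $F$ takes reduced words to reduced words, so
\begin{equation}\label{eq:j}
|j(u)|=\lambda|u|\qquad(u\in F).
\end{equation}
Hence $H_0$ is an ascending HNN extension of $F$, in which $j(u)=tut^{-1}$.

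The remaining extensions are two-sided. Put $A_0=F$. For $1\leq i\leq n$ put
\[
E_i=A_{i-1}[Y_{i-1}^{\pm1}]=A_i\rtimes A_{i-1},
\]
where $Y_i$ is the new alphabet and $A_i=\langle Y_i\rangle$. For any group $M$ containing $F$, define $M^{(0)}=M$ and $M^{(i)}=M^{(i-1)}[Y_{i-1}^{\pm1}]$. Thus
\[
M^{(n)}=M*_{A_0}E_1*_{A_1}\cdots *_{A_{n-1}}E_n .
\]
If $M$ is finitely presented then so is $M^{(n)}$. We never need finite presentations of $A_i$ or $E_i$. Finally, let $H=H_0^{(n)}$. This group contains $t$, $F$ and all the $E_i$.

\subsection{The snowflake group and the group $D$}
Let $B=V_0*\cdots*V_{b-1}$, where each $V_i$ is a copy of $F\times F$, generated by the letters $(y,1)$ and $(1,y)$ for $y\in Y_0$. We single out the following monomorphisms $F\to V_i$, which we call \emph{ports}.
\[
\begin{array}{l|l|l}
 &\text{output}&\text{inputs}\\ \hline
V_0& o_0(u)=(u,1)&\iota_0(u)=(j(u),u)\\
V_i\quad(1\leq i<b)& o_i(u)=(u,u)&\iota_i'(u)=(u,1),\quad \iota_i''(u)=(1,u)
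\end{array}
\]
Read the index $i$ modulo $b$. The snowflake group $L$ is the multiple HNN extension of $B$ which has, for each $i$ and each input $\iota$ of $V_i$, a stable letter $\tau_\iota$ and relations
\begin{equation}\label{eq:L}
\tau_\iota\, o_{i-1}(y)\,\tau_\iota^{-1}=\iota(y)\qquad(y\in Y_0).
\end{equation}
We say that $o_i$ and the inputs of $V_{i+1}$ have \emph{level} $i$, where $0\leq i<b$. So each stable letter joins two ports of the same level.

Identify $F$ with $o_0(F)\leq B\leq L$, and define the finitely presented group
\[
D=\langle\, L^{(n)},\,z\mid zyz^{-1}=y\ \ (y\in Y_n)\,\rangle .
\]

\subsection{The ambient group}
Let $\widehat B$ be the free product of $b$ copies of $H\times H$, so that $B\leq\widehat B$ factor by factor. Each port extends to a monomorphism $H\to\widehat B$, given by the same formula with $j(h)=tht^{-1}$. Let $P_1,\dots,P_n$ be further copies of $H\times H$.

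Define $G$ to be the fundamental group of the graph of groups with vertex groups $\widehat B,P_1,\dots,P_n$ and the following edges, each with edge group $H$:
\begin{enumerate}
\item for each input $\iota$ of each $V_i$, a loop at $\widehat B$ with edge maps $o_{i-1}$ and $\iota$;
\item an edge identifying $o_0(h)\in\widehat B$ with $(h,h)\in P_1$;
\item for $2\leq i\leq n$, an edge identifying $(h,1)\in P_{i-1}$ with $(h,h)\in P_i$;
\item a loop at $P_n$, both of whose edge maps are $h\mapsto(h,1)$.
\end{enumerate}
The edges (2) and (3) are the factor-diagonal chain of \cite{BT}.

\begin{prop}[embedding]\label{prop:embed}
The group $D$ embeds in $G$.
\end{prop}

\begin{proof}
Take the subgroup $B$ of $\widehat B$, and embed $E_i$ in $P_i$ by $e\mapsto(e,\rho(e))$, where $\rho\colon E_i\to A_{i-1}$ is the retraction. For a port $p$, one coordinate of $p(h)$ is $h$, so $p(h)\in B$ if and only if $h\in F$. The element $(h,h)$ lies in the image of $E_i$ if and only if $h\in A_{i-1}$, and it is then the image of $h$. The element $(h,1)$ lies in the image of $E_i$ if and only if $h\in A_i$, and it is then the image of $h$.

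We therefore have a subgraph of groups. Its edge groups are $F$ for the edges (1) and (2), $A_{i-1}$ for (3), and $A_n$ for (4). Its fundamental group is $D$.
\end{proof}

\section{The Dehn function of the subgroup}

We show that $F$ has distortion $x^\alpha$ in $L$, and that each two-sided Rips extension exponentiates distortion. The Dehn function of $D$ then follows by a standard argument.

\begin{prop}[snowflake distortion]\label{prop:snow}
Put $c_i=2^{(b-1-i)\alpha}$ for $0\leq i<b$.
\begin{enumerate}
\item If $p$ is a port of level $i$ and a word of length $x$ represents $p(u)$ in $L$, then $|u|\leq c_ix^\alpha$.
\item The distortion $\Delta_0$ of $F$ in $L$ satisfies $\Delta_0\asymp x^\alpha$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We use induction on $x$, for all ports at once. Cut the word into \emph{blocks}, each a letter of $B$ or an arch. An arch of length $\ell$ represents $q(v)$ for some port $q$, of level $k$ say, and we call it a \emph{$q$--block}. The word between its outer stable letters represents $q'(v)$ for a port $q'$ of the same level. By induction, $|v|\leq c_k\ell^\alpha$.

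Let $V_m$ be the factor containing the image of $p$. Since $B$ retracts onto $V_m$, we may discard the blocks belonging to other factors. We now estimate $|u|$ by taking coordinates in $V_m=F\times F$. We use throughout that $\sum\ell_r^\alpha\leq(\sum\ell_r)^\alpha$ and that $c_0\geq\dots\geq c_{b-1}=1$.

\smallskip\noindent\emph{Case 1: $p$ is an input of $V_m$, with $m\geq1$.} Both coordinates of a block of length $\ell$ have length at most $c_{m-1}\ell^\alpha$. Hence $|u|\leq c_{m-1}x^\alpha$.

\smallskip\noindent\emph{Case 2: $p=o_m$, with $m\geq 1$.} Let $x'$ and $x''$ be the total lengths of the $\iota_m'$--blocks and of the $\iota''_m$--blocks. By symmetry assume that $x'\leq x''$. The $\iota_m''$--blocks have trivial first coordinate and $c_{m-1}=2^\alpha c_m$, so
\[
|u|\leq c_{m-1}(x')^\alpha+c_m(x-x'-x'')^\alpha\leq c_m\bigl((2x')^\alpha+(x-2x')^\alpha\bigr)\leq c_mx^\alpha .
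\]

\smallskip\noindent\emph{Case 3: $p=\iota_0$.} The $o_0$--blocks have trivial second coordinate, and $\iota_0$ has level $b-1$. So the second coordinate of any block of length $\ell$ has length at most $\ell^\alpha$. Hence $|u|\leq x^\alpha=c_{b-1}x^\alpha$.

\smallskip\noindent\emph{Case 4: $p=o_0$.} Count the letters $(y^{\pm1},1)$ as $o_0$--blocks. Let the other blocks, in order, have lengths $\ell_1,\dots,\ell_k$ and second coordinates $v_1,\dots,v_k$. Put $x'=\sum\ell_r$. Then $v_1\cdots v_k=1$, and $|v_r|\leq\ell_r^\alpha$ as in Case 3. We claim that
\[
\textstyle\sum_r|v_r|\leq 2(x'/2)^\alpha .
\]
If every $\ell_r\leq x'/2$, this follows from $\ell_r^\alpha\leq(x'/2)^{\alpha-1}\ell_r$. If some $\ell_s>x'/2$, it follows from $|v_s|\leq\sum_{r\neq s}|v_r|\leq(x'/2)^\alpha$.

By \eqref{eq:j}, the $r$th of these blocks has first coordinate of length at most $\lambda|v_r|$. Since $2\lambda\cdot2^{-\alpha}=2^{a-\alpha}=c_0$, we obtain
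\[
|u|\leq c_0(x-x')^\alpha+2\lambda(x'/2)^\alpha=c_0\bigl((x-x')^\alpha+(x')^\alpha\bigr)\leq c_0x^\alpha .
\]

(2) The upper bound follows from (1). For the lower bound, let $1\neq u\in F$. Choose $y\in Y_0$ so that $u^+=j(u)\,y\,j(u)^{-1}$ is reduced. Then $|u^+|>2\lambda|u|=2^a|u|$, and
\[
o_i(u)=\iota_i'(u)\,\iota_i''(u)\quad(1\leq i<b),\qquad o_0(u^+)=\iota_0(u)\,o_0(y)\,\iota_0(u)^{-1}.
\]
By \eqref{eq:L}, each of the $b$ steps in the sequence $o_0(u),o_1(u),\dots,o_{b-1}(u),o_0(u^+)$ at most doubles the quantity $|\cdot|_L+5$. Starting from a letter and repeating $k$ times, we find $u_k\in F$ with $|u_k|\geq 2^{ak}$ and $|u_k|_L\leq 6\cdot2^{bk}$. So $\Delta_0(6\cdot 2^{bk})\geq(2^{bk})^\alpha$ for all $k$. The lower bound follows, as $\Delta_0$ is non-decreasing.
\end{proof}

\begin{prop}[exponentiating distortion]\label{prop:exp}
Let $M$ be finitely generated, and let $S$ be a finite list of distinct nontrivial elements of $M$ which is closed under inversion. Let $\Delta$ be the distortion of $A=\langle S\rangle$ in $M$. Let $\Delta'$ be the distortion of $A'=\langle Y\rangle$ in $M[S]$, generated by $Y$ and the generators of $M$. Put $\theta=1+1/\lambda$. Then
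\[
\Delta'(x)\leq x\lambda^{\Delta(x)}\qquad\text{and}\qquad\Delta'(2x+1)\geq\theta^{\Delta(x)-1}.
\]
Moreover, the letters $Y^{\pm1}$ represent distinct nontrivial elements of $A'$.
\end{prop}

\begin{proof}
The kernel of the retraction $M*F(Y)\to M$ is free on the elements $y^h=hyh^{-1}$, for $y\in Y$ and $h\in M$. Call $h$ the \emph{height} of the letters $(y^h)^{\pm1}$. Write $W^h$ for the word $W$ with all its letters at height $h$. Conjugating the defining relations of $M[S]$ by the elements of $M$ gives the presentation
\begin{equation}\label{eq:ker}
\ker\rho=\langle\, y^h\mid y^{hs}=W_{s,y}^h\quad(y\in Y,\ s\in S,\ h\in M)\,\rangle .
\end{equation}
No relation involves both a height in $A$ and a height outside $A$. So the letters and relations with heights in $A$ present a free factor of $\ker\rho$. This factor is $A'$, because $A$ normalizes $A'$.

\smallskip\noindent\emph{Upper bound.} Let a word of length at most $x$ represent an element of $A'$. Moving the letters of $M$ to the right writes this element as a product of at most $x$ letters $(y^h)^{\pm1}$ with $|h|_M\leq x$. Retracting onto the free factor $A'$ deletes the letters with $h\notin A$. Each remaining letter has $|h|_S\leq\Delta(x)$, so it equals a word in $Y$ of length at most $\lambda^{\Delta(x)}$.

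\smallskip\noindent\emph{Small cancellation.} Consider the cyclic relator $(y^{hs})^{-1}W_{s,y}^h$, and let $f$ and $l$ be the first and last letters of $W_{s,y}$. Its two-letter subwords are those of $W^h_{s,y}$, together with $(y^{hs})^{-1}f^h$ and $l^h(y^{hs})^{-1}$. The three kinds have different signs. Each subword determines the relator and its position there: by (W1) for the first kind, and because it displays $y$, $h$ and $hs$ for the other two. By the signs and (W3), none is the inverse of another such subword. So two distinct cyclic permutations of relators or their inverses have no common prefix of length $2$.

The relators have length $\lambda+1>6$, so our presentation of $A'$ is $C'(1/6)$. By Greendlinger's Lemma no reduced word of length $1$ or $2$ is trivial. This proves the last assertion of the proposition.

\smallskip\noindent\emph{Lower bound.} Give a letter of height $h\in A$ the weight $\theta^{|h|_S}$, and give a word the sum of the weights of its letters. The weights within one relator differ by a factor of at most $\theta$. A step of Dehn's algorithm either cancels a pair of letters, or replaces more than half of a relator by the inverse of the rest. In the second case at least $k+1$ letters are replaced by $k\leq\lambda$ letters, and $k\theta\leq k+1$. So no step increases the weight.

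Choose $g\in A$ with $|g|_M\leq x$ and $|g|_S=\Delta(x)$, and choose $y\in Y$. Then $y^g$ has length at most $2x+1$ in $M[S]$. Let $w$ be any word in $Y$ representing $y^g$. Its weight equals its length. Run Dehn's algorithm on $w$ until it stops, at a word $w'$.

Either $w'$ ends with the letter $y^g$, or $w'(y^g)^{-1}$ is a nonempty reduced word representing $1$. In the second case it contains more than half of a relator. That subword does not lie in $w'$, so it includes the last two letters of $w'(y^g)^{-1}$. In both cases $w'$ has a letter whose height is within distance $1$ of $g$. Hence the weight of $w'$, and so the length of $w$, is at least $\theta^{|g|_S-1}$.
\end{proof}

The next proposition is the usual corridor computation; compare \cite[III.$\Gamma$.6.20]{BH}. Its hypothesis is verified in Proposition~\ref{prop:cat}.

\begin{prop}[Dehn function]\label{prop:dehn}
If $B^{(n)}$ has at most quadratic Dehn function, then the Dehn function of $D$ satisfies $\delta\asymp f_n$.
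\end{prop}

\begin{proof}
Let $\Delta_i$ be the distortion of $A_i$ in $L^{(i)}$. We have $\Delta_0\asymp f_0$ by Proposition~\ref{prop:snow}. Proposition~\ref{prop:exp} applies at every stage of the tower, thanks to its last assertion. If $\Delta_i\asymp f_i$, it gives a constant $C$ such that for large $x$,
\[
\Delta_{i+1}(x)\leq f_{i+1}(Cx)^{1+\log\lambda}\qquad\text{and}\qquad \Delta_{i+1}(2x+1)\geq f_{i+1}(x/C)^{(\log\theta)/2}.
\]
By \eqref{eq:absorb}, $\Delta_{i+1}\asymp f_{i+1}$. Hence $\Delta_n\asymp f_n$.

For the lower bound on $\delta$, let $w$ be a word of length at most $x$ in the generators of $L^{(n)}$ which represents an element of $A_n$ of $Y_n$--length $\Delta_n(x)$. In a van Kampen diagram for $zwz^{-1}w^{-1}$, a $z$--corridor joins the two boundary $z$--edges. Its side is a word in $Y_n$ equal to $w$, so it has at least $\Delta_n(x)$ cells. Thus $\delta(2x+2)\geq\Delta_n(x)$.

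For the upper bound, view $D$ as a multiple HNN extension of $B^{(n)}$ with stable letters $z$ and $\tau_\iota$. Each associated subgroup has preferred generators, either $Y_n$ or the image of $Y_0$ under a port. Deleting letters retracts $D$ onto $L^{(n)}$ and onto $L$. So an element of an associated subgroup with length at most $x$ in $D$ is a product of at most
\[
g(x)=\max\{\Delta_n(x),\,c_0x^\alpha\}
\]
preferred generators and their inverses.

Take a trivial word of length at most $x$. While stable letters remain, choose an arch $\tau^\epsilon v\tau^{-\epsilon}$ with no stable letter in $v$. The element $v$ is also represented by the part of the original word between the same two stable letters. So we can rewrite $v$, inside $B^{(n)}$, as a product of at most $g(x)$ preferred generators. We then remove the two stable letters using at most $g(x)$ relators.

There are at most $x/2$ such steps, and each adds at most $(\lambda+1)g(x)$ letters. Hence all the words that occur have length $O(xg(x))$, and the last one is a trivial word in $B^{(n)}$. The total area is $O(x^3g(x)^2)$. By \eqref{eq:absorb}, this is at most $f_n(Cx)$ for some $C$ and all large $x$.
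\end{proof}

\section{The ambient $\CAT(0)$ group}

One lemma supplies all the 2--complexes that we need. It is the pentagon construction of \cite{Wise}, arranged as in \cite{BBD}. Call a presentation 2--complex \emph{pentagonal} if it carries a locally $\CAT(-1)$ metric in which the 2--cells are unions of regular right-angled hyperbolic pentagons, and the edges have the side length of such a pentagon. A rose is an example.

\begin{lem}[pentagons]\label{lem:pent}
Let $K$ be a finite pentagonal complex with fundamental group $M$, and let $S$ be a list of oriented edges of $K$. Then the presentation complex $K'\supset K$ of $M[S]$ is pentagonal, and $K$ is locally convex in $K'$.
\end{lem}

\begin{proof}
Stand $m=(\lambda+1)/3\geq 5$ regular right-angled pentagons side by side on a geodesic. Their union is a polygon with $3m+2=\lambda+3$ boundary edges, in which every corner has angle $\pi/2$ or $\pi$. Use this polygon for each relator $sys^{-1}W_{s,y}^{-1}$. Place $sys^{-1}$ on three consecutive edges of the base, avoiding the two end edges of the base. The four corners at the ends of the $s$--edges then have angle $\pi$.

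The link of the vertex in $K'$ consists of three parts. The first is the link in $K$. The second is a graph $\Lambda$ on the ends of the $Y$--edges, formed by the corners inside the words $W_{s,y}$. The third is a set of edges of length $\pi$, each joining the first part to the second.

The graph $\Lambda$ is bipartite, since the words are positive, and it has no multiple edges, by (W1). Its edges have length at least $\pi/2$, so its embedded loops have length at least $2\pi$. A path that leaves the link in $K$ and returns to it crosses between the first two parts twice, so it has length at least $2\pi$. This gives both the link condition and local convexity.
\end{proof}

\begin{prop}[non-positive curvature]\label{prop:cat}
The group $B^{(n)}$ is a $\CAT(0)$ group. The group $G$ is the fundamental group of a compact, $4$--dimensional, non-positively curved space.
\end{prop}

\begin{proof}
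Let $R$ be the rose on $Y_0$. Applying Lemma~\ref{lem:pent} $n$ times gives a pentagonal complex for $F^{(n)}$ in which $R$ is locally convex. Join $b$ copies of $R\times R$ by arcs to get a space for $B$. Connect the first factor of the copy for $V_0$ to $R$ in the pentagonal complex by a tube. The result is non-positively curved, and its fundamental group is $B*_FF^{(n)}=B^{(n)}$.

Applying Lemma~\ref{lem:pent} $n+1$ times, starting from a circle, gives a pentagonal complex $K$ for $H$. For the free factors of $\widehat B$ take the spaces
\[
X_0=K\times\sqrt{2^{b-1}-1}\,K,\qquad X_i=2^{(i-1)/2}(K\times K)\quad(1\leq i<b),
\]
and join them by arcs. The edge map $\iota_0(h)=(tht^{-1},h)$ is conjugate in its vertex group to $h\mapsto(h,h)$. Replacing the first by the second does not change the isomorphism type of $G$. After this replacement, every port of level $i$ is induced by a locally isometric embedding of $2^{i/2}K$, as a factor or as a diagonal. So the edges of type (1) can be realized by tubes.

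For $P_i$ take the space $2^{-i/2}(K\times K)$. Its diagonal is $2^{-(i-1)/2}K$. This matches the first factor of the space for $P_{i-1}$, or of $X_0$ when $i=1$. So the edges of types (2) and (3) can be realized by tubes, and so can the loop (4). The total space is non-positively curved and has fundamental group $G$. The products have dimension $4$ and the tubes have dimension at most $3$.
\end{proof}

\section{The Main Theorem and open questions}

We now assemble the pieces. Part (1) below is the Main Theorem. Parts (1) and (2) together contain the three statements of the main theorem in Section~6 of \cite{BT}.

\begin{thm}[main theorem]\label{thm:main}
Let $n\geq1$ be an integer and let $\alpha\geq1$ be rational. Each of the following $\CAT(0)$ groups contains a finitely presented subgroup with Dehn function equivalent to $\exp^{(n)}(x^\alpha)$.
\begin{enumerate}
\item The group $G$. It has geometric dimension $4$, and the largest rank of a free abelian subgroup is $2$.
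\item The group $G*\Z^k$, for $k=4$ or $k=6$. Its geometric dimension and the largest rank of a free abelian subgroup both equal $k$.
\end{enumerate}
\end{thm}

\begin{proof}
The group $G$ is $\CAT(0)$ by Proposition~\ref{prop:cat}, and it contains $D$ by Proposition~\ref{prop:embed}. By Propositions~\ref{prop:dehn} and~\ref{prop:cat}, the Dehn function of $D$ is equivalent to $f_n(x)=\exp^{(n)}(x^\alpha)$.

The space built for $G$ is aspherical and homotopy equivalent to a 4--dimensional cell complex, so $G$ has geometric dimension at most $4$. The presentation of $H$ has $|Y_0|+2\sum_{i=1}^n|Y_{i-1}||Y_i|$ relators and only $1+\sum_{i=0}^n|Y_i|$ generators. Hence $H_2(K;\Q)\neq0$, and so $H_4(K\times K;\Q)\neq 0$. Since $K\times K$ is aspherical and $H\times H\leq G$, the dimension is exactly $4$.

Abelian subgroups of $H$ are cyclic, so $H\times H$ contains $\Z^2$ but not $\Z^3$. The graph of spaces gives an action of $G$ on a tree, with vertex stabilizers isomorphic to $H\times H$ and edge stabilizers trivial or isomorphic to $H$. A subgroup $\Z^3$ could not fix a vertex, so it would act by translations on an invariant line. Then some $\Z^2$ would fix an edge, which is impossible. This proves (1).

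For (2), join a flat $k$--torus to the space for $G$ by an arc. The result is non-positively curved and has dimension $k$. The subgroup $\Z^k$ shows that the geometric dimension is exactly $k$, and the dimension bounds the rank of free abelian subgroups.
\end{proof}

Our ambient spaces are still glued along diagonals of products of 2--complexes. So the construction does not answer the questions in \cite{BT} about 3--dimensional, cubical or hyperbolic ambient groups. It suggests two others.

\begin{ques}[exponents]
For which irrational $\alpha>1$ is $\exp^{(n)}(x^\alpha)$ the Dehn function of a finitely presented subgroup of a 4--dimensional $\CAT(0)$ group?
\end{ques}

\begin{ques}[power functions]
We used only a crude bound for area, because the exponential absorbs polynomial losses. What is the Dehn function of the snowflake group $L$ itself? Do these groups give a dense set of power functions inside 4--dimensional $\CAT(0)$ groups?
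\end{ques}

\end{document}
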